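# Interference Alignment in Expected Polynomial Time, with a Global Sum-Rate Guarantee for MIMO Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—Sum-rate maximization in multi-input multi-output (MIMO) interference networks is NP-hard. The methods in use, including the recent surrogate-enhanced fractional programming (SEFP), guarantee ascent but not closeness to the optimum. At high signal-to-noise ratio (SNR), the optimum relies on interference alignment. With $N_t$ transmit and $N_r$ receive antennas, $D=N_t+N_r-1$ streams can be aligned, but to our knowledge no algorithm has been proved to find such beamformers in time polynomial in the number of antennas. In this paper, we give one for Rayleigh fading. It follows a random continuation path and aligns $D$ links, the exact feasibility limit, in $O(D^7)$ expected Newton steps. For a fixed number of antennas, it also aligns every network topology that is feasible with one antenna to spare at each node, in expected polynomial time. We then bound the global optimum over all schedules, associations, powers and multi-stream beamformers. With $K$ candidate links, and with high probability, the algorithm is within an SNR-independent gap of that optimum and attains a fraction $1-O(\log K/\sqrt{\log\mathrm{SNR}})$ of it.

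**Index Terms**—Sum-rate maximization, interference alignment, beamforming, homotopy continuation, average-case complexity.

## I. Introduction

Joint scheduling and beamforming in a MIMO interference network is usually posed as weighted sum-rate maximization, which is NP-hard even with single antennas [2]. Practical algorithms therefore climb a sequence of tractable lower bounds. The weighted minimum mean-square error (WMMSE) method [3] and matrix fractional programming (FP) [4] are the standard examples. Jiao, Yi, Jin and Caire [1] recently obtained a tighter matrix surrogate, related it to the XMMSE method, and built the SEFPLinQ scheduler on it. Khan [5] identified the tightest single-stream surrogate that is linear in the interference. These results improve each ascent step, but they do not say how far the final point is from the optimum.

A second line of work describes what can be achieved at high SNR, through interference alignment [6]. For generic constant channels, linear beamformers can carry $D=N_t+N_r-1$ interference-free streams, and no more [7]–[9]. This is about twice what one link can carry when $N_t=N_r$. The existence proofs are algebraic and give no efficient construction.

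For arbitrary channels, maximizing the number of aligned streams is NP-hard [10]. For generic channels with $N_t=N_r=N$, an eigenvalue problem aligns $N+1$ single-stream links [11], against the limit $2N-1$. Beyond such special cases, one relies on leakage minimization [12] or on homotopy continuation [13]. Both work well in experiments, but we know of no running-time bound for either.

The closest theory concerns Smale's 17th problem, where continuation is proved to solve random polynomial systems in average polynomial time [15]–[17]. Those results use the invariance of dense equations under one large unitary group. Alignment equations are sparse and bilinear, and they lack this invariance. The question is thus whether the optimal alignment, and with it a nearly optimal sum rate, can be computed efficiently on fading channels.

We answer this question for Rayleigh fading. The contributions are as follows.

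- We give a Las Vegas algorithm for single-stream alignment on any feasible interference graph, and bound its expected running time by a ratio of matching counts (Theorem 1).
- We show that this ratio is polynomial for fully connected networks at the exact feasibility limit. It is also polynomial for arbitrary topologies with a bounded number of antennas, one of which is spare at each node (Corollary 1).
- We prove an upper bound on the global sum-rate optimum that holds at every SNR $P\ge1$, and deduce that the algorithm is nearly optimal at high SNR (Theorem 2). This is the problem treated by SEFPLinQ [1], with unit weights.

Section II gives the model and the tools. Section III develops the algorithm, Section IV proves the sum-rate guarantee, and Section V concludes. The longer proofs are in the appendices.

**Notation:** Vectors and matrices are bold. $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\operatorname{per}$ is the permanent. A *standard Gaussian* vector or matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Logarithms are natural, and $C,C_1,C_2,C_3$ and the constants in $O(\cdot)$ are absolute. As in [15]–[17], running time counts real arithmetic operations, comparisons, square roots and random samples.

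## II. Preliminaries

### A. System Model and Problem Formulation

There are $K$ candidate links. Each joins a transmitter with $N_t\ge2$ antennas to a receiver with $N_r\ge2$ antennas. Links may share nodes, which models flexible association. A *schedule* $\mathcal M$ is a set of links with no common node.

Let $\mathbf H_{kl}\in\mathbb C^{N_r\times N_t}$ be the channel from the transmitter of link $l$ to the receiver of link $k$. The channels of distinct transmitter–receiver pairs are independent standard Gaussian matrices. Link $k$ uses a covariance $\mathbf Q_k\succeq\mathbf 0$ of any rank, with $\operatorname{tr}\mathbf Q_k\le P$. The noise has unit power. The global optimum is

$$
R^\star=\max_{\mathcal M,\{\mathbf Q_k\}}\sum_{k\in\mathcal M}R_k,\qquad R_k=\log\det\big(\mathbf I+\mathbf F_k^{-1}\mathbf H_{kk}\mathbf Q_k\mathbf H_{kk}^H\big),\tag{1}
$$

where $\mathbf F_k=\mathbf I+\sum_{l\in\mathcal M\setminus\{k\}}\mathbf H_{kl}\mathbf Q_l\mathbf H_{kl}^H$.

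### B. Why Is a Tighter Surrogate Not Enough?

The objective itself has poor local maxima.

**Proposition 1 (A Trap at Half the Optimum).** *Let $N_t=N_r=N$, and fix a schedule containing link 1. Almost surely, for all large $P$, water-filling on link 1 with all other covariances zero is a strict local maximum of the sum rate. Its value is $N\log P$ plus a bounded term.*

*Proof:* At this point, the gradient with respect to $\mathbf Q_k$, $k\neq1$, is

$$
\mathbf H_{kk}^H\mathbf F_k^{-1}\mathbf H_{kk}-\mathbf H_{1k}^H\big[\mathbf I-(\mathbf I+\mathbf H_{11}\mathbf Q_1\mathbf H_{11}^H)^{-1}\big]\mathbf H_{1k}.
$$

As $P\to\infty$, we have $\mathbf Q_1/P\to\mathbf I/N$, so the gradient tends to $-\mathbf H_{1k}^H\mathbf H_{1k}\prec\mathbf 0$. Hence switching on other links at small power strictly lowers the sum rate near this point. With those links off, the objective is strictly concave in $\mathbf Q_1$ and is maximized by water-filling. ∎

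Suppose a method maximizes a concave lower bound that is tight at the current iterate. The objective is then at least its current value on the whole segment to the next iterate. Such a method cannot escape from near a strict local maximum, however tight its surrogate. Yet $(2N-1)\log P$ is achievable to first order when the schedule has at least $2N-1$ links.

### C. The Alignment Equations

An *interference graph* is a bipartite graph $(\mathcal V,\mathcal E)$ with $m=|\mathcal E|\ge1$. An edge $e=(k,l)$ joins a receiver $k$ to a transmitter $l$ whose interference must vanish there. Node $\nu$ has $c_\nu+1$ antennas. We seek unit vectors $\mathbf x=(\mathbf x_\nu)_{\nu\in\mathcal V}$ with

$$
f_e(\mathbf x)\triangleq\mathbf x_k^T\mathbf H_e\mathbf x_l=0,\qquad e=(k,l)\in\mathcal E.\tag{2}
$$

Phases are irrelevant, so $\mathbf x$ lives in a product $\mathcal X$ of projective spaces. Let $d(\mathbf x,\mathbf y)$ be the Euclidean distance minimized over the phases of the blocks.

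The system is *square* if $\sum_\nu c_\nu=m$. In that case, let $\mathbf J(\mathbf x)$ be the derivative of $\mathbf f=(f_e)$ on $T_{\mathbf x}=\bigoplus_\nu\mathbf x_\nu^\perp$, written in orthonormal bases. It is an $m\times m$ matrix. A zero is *regular* if $\mathbf J$ is invertible there. The Newton operator, in the manner of [19], is

$$
\mathcal N(\mathbf x)=\Big(\frac{\mathbf x_\nu+\mathbf z_\nu}{\|\mathbf x_\nu+\mathbf z_\nu\|}\Big)_\nu,\qquad \mathbf z=-\mathbf J(\mathbf x)^{-1}\mathbf f(\mathbf x)\in T_{\mathbf x}.\tag{3}
$$

### D. Two Tools

**Lemma 1 (Kac–Rice Formula [21, Ch. 6]).** *Consider a square system with $\mathbf H_e=\bar{\mathbf H}_e+t\mathbf G_e$, where $t>0$, the $\bar{\mathbf H}_e$ are fixed, and the $\mathbf G_e$ are independent standard Gaussian matrices. For every measurable function $\varphi\ge0$ of the singular values of $\mathbf J$,*

$$
\mathbb E\sum_{\text{regular zeros}}\varphi(\mathbf J)=\int_{\mathcal X}p_{\mathbf x}\,\mathbb E\big[|\det\mathbf J(\mathbf x)|^2\varphi(\mathbf J(\mathbf x))\big]\,d\mathbf x .
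$$

*Here $p_{\mathbf x}$ is the density of $\mathbf f(\mathbf x)$ at zero, and $\mathcal X$ has volume $\prod_\nu\pi^{c_\nu}/c_\nu!$.*

This is the area formula, applied in affine charts to the constant coefficients of the equations. No conditioning appears, because $\mathbf f(\mathbf x)$ and $\mathbf J(\mathbf x)$ are independent at each $\mathbf x$.

**Lemma 2 (Jerrum–Sinclair–Vigoda [20]).** *Given a bipartite graph with a perfect matching, one can sample in polynomial time from a law within total variation distance $1/16$ of the uniform law on its perfect matchings.*

## III. Interference Alignment in Expected Polynomial Time

In this section the graph is arbitrary. The channels $\mathbf H_e$ are independent standard Gaussian matrices multiplied by arbitrary positive path gains.

### A. Placements

Call every antenna of a node, except the first, a *slot*. Node $\nu$ then has $c_\nu$ slots. A *placement* puts each edge in a slot at one of its endpoints, with at most one edge per slot. The graph is *proper* if a placement exists. By Hall's theorem, this means that every node set $S$ spans at most $\sum_{\nu\in S}c_\nu$ edges. Properness is the feasibility condition for generic single-stream alignment [7], [8].

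Let $Z$ be the number of placements, and let $Z_e$ be the number of placements of $\mathcal E\setminus\{e\}$. Let $r=\sum_\nu c_\nu-m$ be the number of empty slots in a placement. Define

$$
\Upsilon\triangleq(r+1)\sum_{e\in\mathcal E}\frac{Z_e}{Z}.\tag{4}
$$

Since $Z\le(r+1)Z_e$, we have $\Upsilon\ge1$.

To sample a placement, match edges to slots and add $r$ dummy items adjacent to all slots. Each placement gives exactly $r!$ perfect matchings, so Lemma 2 applies. Switching off the antennas of the empty slots leaves a square system.

### B. Random Placement + Newton Continuation

For each edge, draw independent standard Gaussian vectors $\mathbf a_e$ and $\mathbf b_e$. Draw also $\chi_e$, distributed as the Frobenius norm of a standard Gaussian matrix of the size of $\mathbf H_e$. Then $\mathbf G_e=\chi_e\mathbf H_e/\|\mathbf H_e\|_F$ is standard Gaussian and defines the same equation as $\mathbf H_e$. On the active antennas, consider

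$$
\mathbf H_e(t)=(1-t)\,\mathbf a_e\mathbf b_e^T+t\,\mathbf G_e,\qquad0\le t\le1.\tag{5}
$$

Write $\mathbf f_t$, $\mathbf J_t$ and $\mathcal N_t$ for the corresponding objects.

At $t=0$, equation $e$ factors as $(\mathbf a_e^T\mathbf x_k)(\mathbf b_e^T\mathbf x_l)=0$. Let each node choose the unit vector that annihilates its own factor of every edge placed at it. Almost surely, this vector is unique up to phase and no other factor vanishes. After reordering, $\mathbf J_0$ is then block diagonal with invertible blocks. This regular zero is the *start point* of the placement.

Put

$$
s(t,\mathbf x)=\|\mathbf J_t(\mathbf x)^{-1}\|_F^{-1},\qquad \beta=\max_e\max\{\chi_e,\|\mathbf a_e\|\|\mathbf b_e\|\},\qquad\Lambda=5\beta\sqrt m,
$$

with $s=0$ when $\mathbf J_t$ is singular. One continuation step is

$$
t\leftarrow\min\Big\{1,\ t+\frac{s(t,\mathbf x)^2}{400\Lambda^2}\Big\},\qquad\text{then}\qquad\mathbf x\leftarrow\mathcal N_t(\mathbf x).\tag{6}
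$$

**Algorithm 1: Random-Path Alignment**

For rounds $i=1,2,\ldots$:

1. Sample a placement by Lemma 2, and switch off the antennas of the empty slots.
2. Draw fresh $\mathbf a_e,\mathbf b_e,\chi_e$. Set $t=0$ and let $\mathbf x$ be the start point.
3. Apply (6) at most $2^i$ times. If $t=1$ is reached, return $\mathbf x$.

### C. Running Time

Continue the start point through regular zeros $\mathbf y(t)$ of $\mathbf f_t$, over the largest possible subinterval of $[0,1]$. Let

$$
\mathcal I=\int\|\mathbf J_t(\mathbf y(t))^{-1}\|_F^2\,dt
$$

be the integral over that subinterval.

**Lemma 3 (Path Tracking).** *If $\mathcal I<\infty$, iteration (6) reaches $t=1$ in at most $1+420\Lambda^2\mathcal I$ steps. Whenever it reaches $t=1$, the path exists on $[0,1]$, and $j$ further applications of $\mathcal N_1$ give a point within distance $2^{-2^j}$ of $\mathbf y(1)$.*

*Proof:* See Appendix A.

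The next lemma is the main step.

**Lemma 4 (Mean Conditioning of a Random Path).** *For an exactly uniform placement,*

$$
\mathbb E\,\mathcal I\le\tfrac12\pi^{3/2}\,\Upsilon.\tag{7}
$$

*Proof:* See Appendix B.

**Theorem 1 (Alignment in Expected Polynomial Time).** *Consider a proper interference graph with at most $\bar n$ antennas per node. Algorithm 1 stops with probability one. After $j$ further Newton steps, its output is within distance $2^{-2^j}$ of an exact solution of (2). Averaged over the channels and the algorithm's randomness, it takes*

$$
O\big(\Upsilon\,m\,(\bar n+\log m)^2\big)
$$

*Newton steps. Its expected running time is at most $\Upsilon$ times a polynomial in $|\mathcal V|$ and $\bar n$.*

*Proof:* Correctness follows from Lemma 3. Condition on the directions $\mathbf H_e/\|\mathbf H_e\|_F$, so that the rounds are independent. Let $\mu$ be the conditional mean of $\mathcal I$ for a uniform placement. By Lemma 4, $\mathbb E\mu\le3\Upsilon$.

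The number $\Lambda$ is independent of the directions. By Gaussian tail bounds and a union bound over the edges, there is a constant $\Lambda_0=O(\sqrt m(\bar n+\log m))$ with $\Pr(\Lambda>\Lambda_0)\le1/16$.

Let $S=1+3360\Lambda_0^2\mu$. A round with $2^i\ge S$ can fail only if one of the following occurs:

- the sampled placement differs from an optimally coupled uniform one, with probability at most $1/16$;
- $\Lambda>\Lambda_0$, with probability at most $1/16$;
- $\mathcal I>8\mu$ for the uniform placement, with probability at most $1/8$.

Such a round therefore fails with probability at most $1/4$, while the budget only doubles from one round to the next. The conditional expected number of steps, and of rounds, is $O(S)$. Averaging over the directions gives the bound. Each step and each initialization takes polynomial time. ∎

**Remark 1 (Relation to Earlier Work).** Starting from rank-one channels is due to González and Santamaría [13]. Counting alignment solutions by an integral that reduces to a permanent is due to González, Beltrán and Santamaría [14]. Averaging over a uniformly random zero comes from [15], [16], and keeping unitary invariance along the path is in the spirit of [17]. Malajovich and Rojas [18] related the conditioning of sparse systems to mixed volumes.

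The new ingredients here are the random start (5) with a uniformly sampled placement, the resulting bound (7) along the whole path, and the estimates of $\Upsilon$ below. The sampler selects a nearly uniform zero without enumerating the zeros, of which there can be exponentially many.

### D. Two Classes of Networks

**Proposition 2 (Bounds on $\Upsilon$).**

*(a) Consider $D\ge2$ fully connected links, so that $\mathcal E=\{(k,l):k\ne l\}$, with $D=N_t+N_r-1$ and $N_t,N_r\ge1$. The graph is proper and $\Upsilon\le2D^3$.*

*(b) Suppose every node has between $2$ and $\bar n$ antennas, and the graph remains proper when one antenna is removed from every node. Then $\Upsilon\le(\bar n|\mathcal V|)^{O(\bar n\log\bar n)}$.*

*Proof:* See Appendix C.

Substituting into Theorem 1 gives the following.

**Corollary 1.** *Under Rayleigh fading with arbitrary path gains:*

*(a) $D=N_t+N_r-1$ fully connected links are aligned in $O(D^7)$ expected Newton steps, each costing $O(D^6)$ operations, and in expected polynomial time overall.*

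*(b) For fixed $\bar n$, every network satisfying Proposition 2(b) is aligned in expected time polynomial in its size.*

Part (a) also covers fewer links, after switching off antennas. With more than $D$ links, (2) almost surely has no solution [7], [8]. Thus fully connected single-stream alignment is efficiently solvable on average whenever it is feasible.

## IV. A Global Sum-Rate Guarantee

We return to problem (1) and assume that some schedule contains $D=N_t+N_r-1$ links. The proposed strategy has three steps:

1. Pick such a schedule without looking at the channels, and run Algorithm 1 on its cross channels.
2. Apply Newton steps until $\sum_{l\ne k}|\mathbf x_k^T\mathbf H_{kl}\mathbf x_l|^2\le1/P$ at every receiver.
3. Let each transmitter send one stream along its vector, with power $P$.

By Corollary 1, the expected time is polynomial in $K$ and $\log\log(P+3)$. Let $R^{\rm alg}$ be the resulting sum rate.

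**Theorem 2 (Near-Optimal Sum Rate).** *Let $P\ge1$, $0<\delta<1$ and $\lambda=\log(K/\delta)$. With probability at least $1-\delta$,*

$$
R^{\rm alg}\ge D\log P-C(D+\lambda),\tag{8}
$$

$$
R^\star\le(D+j)\log P+\frac{CD^2\lambda^2}{j+1}\qquad\text{for all }j=0,\ldots,D.\tag{9}
$$

*Consequently, $R^\star-R^{\rm alg}=O(D^2\lambda^2)$ whatever the SNR, and for $P>1$,*

$$
\frac{R^{\rm alg}}{R^\star}\ge1-O\Big(\frac{\lambda}{\sqrt{\log P}}\Big).\tag{10}
$$

*Proof:* The strategy never reads the direct channels. Hence the effective direct gains $g_k$ of the scheduled links are i.i.d. $\mathcal{CN}(0,1)$. Using the computed receive filters gives $R_k\ge\log(P|g_k|^2/2)$. Since $\mathbb E|g_k|^{-1}=\sqrt\pi$, Markov's inequality gives

$$
\sum_k\log|g_k|^2\ge-D\log\pi-2\log(2/\delta)
$$

with probability at least $1-\delta/2$. This proves (8). Appendix D proves (9) with probability at least $1-\delta/2$.

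Taking $j=0$ gives the additive gap. If $\log P\ge\lambda^2$, take $j=\lfloor D\lambda/\sqrt{\log P}\rfloor$. Then $R^\star\le D\log P+O(D\lambda\sqrt{\log P})$, and (10) follows. For smaller $P$, (10) is trivial. ∎

**Remark 2 (Scope of the Upper Bound).** The coefficient $D$ agrees with the counting bound for exact alignment [8], [9]. That bound alone does not control $R^\star$, since the optimum may align approximately and use many power levels. Inequality (9) covers these possibilities. In particular, multi-stream transmission gives no first-order gain at high SNR in this model once $D$ links can be scheduled.

## V. Conclusion

Under Rayleigh fading, single-stream interference alignment can be computed in expected polynomial time up to its exact feasibility limit in fully connected networks. This gives a polynomial-time strategy whose sum rate approaches the global optimum at high SNR. For square antenna arrays, surrogate ascent can be trapped at about half of that value. Since surrogate methods are monotone, running one from the aligned point preserves the guarantee.

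The results are theoretical. The exponents and constants are not optimized, and we report no simulations. Theorem 2 is informative only at high SNR and assumes equal weights and equal path gains. Unequal weights, or networks with fewer than $D$ links, can require several streams per link, and polynomial-time multi-stream alignment remains open.

## Appendix A: Proof of Lemma 3

**Lipschitz bounds.** We have $\|\mathbf H_e(t)\|\le\beta$ and $\|\dot{\mathbf H}_e(t)\|\le2\beta$. At tuples of unit vectors, the unrestricted derivative of $\mathbf f_t$ has norm at most $\beta\sqrt{2m}$. It is $2\beta$-Lipschitz in $\mathbf x$ and $2\beta\sqrt{2m}$-Lipschitz in $t$. The orthogonal projection onto $T_{\mathbf x}$ is $2$-Lipschitz in $\mathbf x$. By Weyl's inequality, each singular value $\sigma_i$ of $\mathbf J_t(\mathbf x)$ is therefore $\Lambda$-Lipschitz in each of $t$ and $\mathbf x$.

The function $s=(\sum_i\sigma_i^{-2})^{-1/2}$ satisfies $\sum_i|\partial s/\partial\sigma_i|=\sum_i(s/\sigma_i)^3\le1$. Hence

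$$
s\le\Lambda,\qquad\|\partial_t\mathbf f_t\|\le\Lambda,\qquad|s(t,\mathbf x)-s(t',\mathbf x')|\le\Lambda\big(|t-t'|+d(\mathbf x,\mathbf x')\big).\tag{11}
$$

For $\mathbf w\in T_{\mathbf x}$, the quadratic remainder has entries $\mathbf w_k^T\mathbf H_e(t)\mathbf w_l$, so

$$
\|\mathbf f_t(\mathbf x+\mathbf w)-\mathbf f_t(\mathbf x)-\mathbf J_t(\mathbf x)\mathbf w\|\le\Lambda\|\mathbf w\|^2.\tag{12}
$$

**One Newton step.** Let $\mathbf y$ be a regular zero of $\mathbf f_t$, let $s=s(t,\mathbf y)$, and suppose $\rho=d(\mathbf x,\mathbf y)\le s/(75\Lambda)$. Then $\rho\le1/75$. The blocks of $\mathbf y$ are thus proportional to those of $\mathbf x+\mathbf w$ for some $\mathbf w\in T_{\mathbf x}$ with $\|\mathbf w\|\le2\rho$.

Since $\mathbf f_t(\mathbf x+\mathbf w)=\mathbf 0$, (12) shows that the vector $\mathbf z$ in (3) satisfies $\|\mathbf z-\mathbf w\|\le4\Lambda\rho^2/s(t,\mathbf x)$. Normalization is $1$-Lipschitz outside the unit ball, and $s(t,\mathbf x)\ge74s/75$ by (11). Therefore

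$$
d(\mathcal N_t(\mathbf x),\mathbf y)\le5\Lambda\rho^2/s.\tag{13}
$$

**Following the path.** Write $s(t)=s(t,\mathbf y(t))$, and choose phases so that $\dot{\mathbf y}\in T_{\mathbf y}$. Differentiating $\mathbf f_t(\mathbf y(t))=\mathbf 0$ gives $\|\dot{\mathbf y}\|\le\Lambda/s(t)$. By (11), $s(t)^2$ is $4\Lambda^2$-Lipschitz.

Let $(t_i,\mathbf x^{(i)})$ be the iterates and $s_i=s(t_i)$. We prove by induction that

$$
d(\mathbf x^{(i)},\mathbf y(t_i))\le s_i/(100\Lambda).
$$

This holds at $i=0$. If it holds at $i$, then $s(t_i,\mathbf x^{(i)})$ is within $1\%$ of $s_i$. The step size in (6) then keeps $s(t)$ within $1\%$ of $s_i$ on $[t_i,t_{i+1}]$. In particular, the path cannot end in this interval, by compactness and the implicit function theorem.

Over the interval, the path moves by at most $0.0026\,s_i/\Lambda$. Thus $d(\mathbf x^{(i)},\mathbf y(t_{i+1}))\le s_{i+1}/(75\Lambda)$, and (13) completes the induction.

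Every step that ends before $t=1$ contributes at least

$$
\frac{(0.99s_i)^2}{400\Lambda^2(1.01s_i)^2}\ge\frac1{420\Lambda^2}
$$

to $\mathcal I$. This proves the step bound. At $t=1$, the quantity $\theta=5\Lambda\rho/s$ is at most $1/20$. By (13), each further step replaces it by at most $\theta^2$. Finally, $\rho\le\theta$. ∎

## Appendix B: Proof of Lemma 4

Fix a set $I$ of $m$ slots that is the image of some placement. Let $c_\nu(I)$ be the number of its slots at node $\nu$, and put $C_I=\prod_\nu c_\nu(I)!$. The space $\mathcal X$ for these active antennas has volume $\pi^m/C_I$.

Let $\mathbf A$ be the $m\times m$ zero-one matrix whose entry $(e,i)$ is one when slot $i\in I$ is at an endpoint of $e$. This is the support pattern of $\mathbf J_t$. A superscript $(e,i)$ denotes deletion of row $e$ and column $i$. The number of placements of $\mathcal E\setminus\{e\}$ into $I$ is

$$
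Z_e(I)=\sum_i\operatorname{per}\mathbf A^{(e,i)}.
$$

**The law of one row.** Fix $t\in(0,1)$ and $\mathbf x$. For $e=(k,l)$, put $\alpha_e=\mathbf a_e^T\mathbf x_k$ and $\alpha_e'=\mathbf b_e^T\mathbf x_l$. These are independent $\mathcal{CN}(0,1)$ variables. Expand $\mathbf a_e$, $\mathbf b_e$ and $\mathbf G_e$ in orthonormal bases that begin with $\mathbf x_k$ and $\mathbf x_l$.

Given $(\alpha_e,\alpha_e')$, the value $f_{t,e}(\mathbf x)$ and the entries of row $e$ of $\mathbf J_t$ are independent Gaussians. The row entries have mean zero. Their variances at the receiver and at the transmitter are, respectively,

$$
v_e=t^2+(1-t)^2|\alpha_e'|^2,\qquad v_e'=t^2+(1-t)^2|\alpha_e|^2.
$$

The density of $f_{t,e}(\mathbf x)$ at zero is

$$
w_e=\frac1{\pi t^2}\exp\Big(-\frac{(1-t)^2|\alpha_e\alpha_e'|^2}{t^2}\Big).
$$

For $\alpha\sim\mathcal{CN}(0,1)$ and $u\ge0$, we have $\mathbb E e^{-u|\alpha|^2}=1/(1+u)$. Hence $\mathbb E[w_e\mid\alpha_e']=1/(\pi v_e)$, and symmetrically $\mathbb E[w_e\mid\alpha_e]=1/(\pi v_e')$. It follows that

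$$
\mathbb E[w_ev_e]=\mathbb E[w_ev_e']=\frac1\pi,\qquad \mathbb E w_e=\frac{\kappa(t)}\pi,\qquad\kappa(t)\triangleq\mathbb E\frac1{t^2+(1-t)^2|\alpha|^2}.\tag{14}
$$

The first identity does not depend on $t$, which is what makes the whole path tractable.

**Summing over zeros.** For invertible $\mathbf J$, Cramer's rule gives

$$
|\det\mathbf J|^2\|\mathbf J^{-1}\|_F^2=\sum_{e,i}|\det\mathbf J^{(e,i)}|^2.
$$

For a matrix with independent centered entries, the mean squared modulus of the determinant equals the permanent of the matrix of variances. Each term of that permanent takes one variance from each row. By independence across edges and (14),

$$
\mathbb E\Big[\prod_{e'\in\mathcal E}w_{e'}\cdot|\det\mathbf J_t^{(e,i)}|^2\Big]=\pi^{-m}\kappa(t)\operatorname{per}\mathbf A^{(e,i)}.
$$

Apply Lemma 1 conditionally on all $\mathbf a_e,\mathbf b_e$, and then average over them. This yields

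$$
\mathbb E\sum_{\text{regular zeros of }\mathbf f_t}\|\mathbf J_t^{-1}\|_F^2\le\frac{\kappa(t)}{C_I}\sum_eZ_e(I).\tag{15}
$$

**Averaging over placements.** Two placements with image $I$ have the same start point exactly when they put each edge at the same node. So each start point comes from $C_I$ placements. Paths from distinct start points cannot meet while they are regular, by uniqueness in the implicit function theorem.

At time $t$, the paths that still exist therefore occupy distinct regular zeros. Summed over the placements with image $I$, the expected integrand of $\mathcal I$ is at most $C_I$ times the right side of (15).

A placement of $\mathcal E\setminus\{e\}$ lies in exactly $r+1$ sets of $m$ slots. Thus $\sum_IZ_e(I)\le(r+1)Z_e$. Summing over $I$ and dividing by $Z$ gives $\mathbb E\mathcal I\le\Upsilon\int_0^1\kappa(t)\,dt$. With $u=t/(1-t)$,

$$
\int_0^1\kappa(t)\,dt=\mathbb E\int_0^\infty\frac{du}{u^2+|\alpha|^2}=\frac\pi2\,\mathbb E\frac1{|\alpha|}=\frac{\pi^{3/2}}2 .
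$$

This proves (7). ∎

## Appendix C: Proof of Proposition 2

**Part (a).** Here $m=D(D-1)$ and $r=0$. An *assignment* gives each edge to one of its endpoints. The *load* of a node is the number of edges it gets.

Let $B$ count the assignments in which every node $\nu$ has load $c_\nu$. Giving $(k,l)$ to its receiver exactly when $l-k\bmod D\in\{1,\ldots,N_r-1\}$ shows that $B>0$. Let $B_{e,\nu}$ count the assignments of $\mathcal E\setminus\{e\}$ in which $\nu$ has load $c_\nu-1$ and all other nodes are full. Then

$$
Z_e/Z=\sum_\nu B_{e,\nu}/B.
$$

There are $2D$ nodes, so it suffices to prove $B_{e,\nu}\le B$. By symmetry, assume that $\nu$ is a receiver $k'$.

Give the missing edge $e=(k,l)$ to receiver $k$. If $k=k'$, this is an injection into the assignments counted by $B$. Otherwise, it is an injection into the *unbalanced* assignments, in which $k$ has load $N_r$, $k'$ has load $N_r-2$, and all other nodes are full.

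Call a transmitter $l'\notin\{k,k'\}$ *split* if exactly one of the edges $(k,l')$ and $(k',l')$ is given to its receiver. Exchanging which of the two it is leaves the load of $l'$ unchanged. Group the unbalanced assignments by their set of split transmitters and by the assignment of all edges outside these pairs.

A group with $p$ split transmitters has $\binom pa$ members. Here $a$, the number of split transmitters that contribute to the load of $k$, is determined by the group. The loads of $k$ and $k'$ differ by two. Outside the split pairs, only the edges $(k,k')$ and $(k',k)$ affect this difference, and together they change it by at most one. Hence $a-(p-a)\ge1$, which gives

$$
\binom pa\le\binom p{a-1}.
$$

Replacing $a$ by $a-1$ produces $\binom p{a-1}$ assignments counted by $B$. Distinct groups produce disjoint sets, so $B_{e,\nu}\le B$.

**Part (b).** Fix a placement of $\mathcal E\setminus\{e\}$. Let $S_0$ be the endpoints of $e$. Form $S_{i+1}$ by adding to $S_i$ the other endpoints of all edges placed at $S_i$. Write $c(S)=\sum_{\nu\in S}c_\nu$.

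If all nodes of $S_i$ are full, then $S_{i+1}$ spans at least $c(S_i)$ edges. The spare-antenna hypothesis gives

$$
c(S_i)\le\sum_{\nu\in S_{i+1}}(c_\nu-1)\le(1-1/\bar n)\,c(S_{i+1}).
$$

A node with an empty slot is therefore reached within $\ell=\lceil\bar n\log(\bar n|\mathcal V|)\rceil$ steps. Take a shortest such path. Move its last edge into the empty slot, move each earlier edge into the slot just vacated, and put $e$ in the slot vacated last. The result is a placement of $\mathcal E$.

The original placement can be recovered from this one, the path length, the final node, and the at most $\ell$ slots visited when retracing the path backward. Hence $Z_e\le(\ell+1)|\mathcal V|\bar n^{\ell}Z$. Since $m$ and $r+1$ are at most $\bar n|\mathcal V|$, the claim follows. ∎

## Appendix D: Proof of the Upper Bound (9)

Since $K\ge D\ge3$, we have $\lambda>1$. Put

$$
h^2=C_1(D+\lambda),\qquad L=\lceil C_2D\lambda\rceil,\qquad\varepsilon_j=e^{-C_3D\lambda/(j+1)}.
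$$

**Lemma 5.** *For suitable constants, the following hold with probability at least $1-\delta/2$, simultaneously for all schedules.*

*(i) Every channel matrix has spectral norm at most $h$.*

*(ii) Let $0\le j\le D$. Let $\mathbf U_k$ and $\mathbf V_k$ each have $d_k$ orthonormal columns, with $\sum_kd_k=D+1+j$. Then $\|\mathbf U_k^H\mathbf H_{kl}\mathbf V_l\|\ge\varepsilon_j$ for some $k\ne l$.*

*(iii) Attach $L$ receive vectors and $L$ transmit vectors to scheduled links, with the vectors of each kind orthonormal within each link. The sum of $|\mathbf u^H\mathbf H_{kl}\mathbf v|^2$, over pairs attached to links $k\ne l$, is at least $L^2/12$.*

*Proof:* Part (i) fails with probability at most $\delta/6$, by the Gaussian norm bound [23, Thm. 4.4.5] and a union bound over at most $K^2$ matrices. Take $h\ge1$, and note that $\log h=O(\lambda)$. We bound the probability that (i) holds while (ii) or (iii) fails.

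For (ii), write $D'=D+1+j$ and $\varepsilon=\varepsilon_j$. In each column space, choose $d_k$ rows with a minor of largest modulus and normalize them to the identity. By Cramer's rule, the resulting basis has entries of modulus at most one, so its norm is at most $D$. Round the real and imaginary parts of its other entries toward zero, to multiples of $\varepsilon$. If (ii) fails, the rounded bases satisfy

$$
\|\hat{\mathbf U}_k^H\mathbf H_{kl}\hat{\mathbf V}_l\|\le4hD^2\varepsilon\qquad\text{for all }k\ne l.
$$

The number of free complex entries and the number of cross terms are

$$
p=(D+1)D'-2\sum_kd_k^2,\qquad m'=D'^2-\sum_kd_k^2.
$$

Because $\sum_kd_k^2\ge D'$, we have $m'-p\ge D'(j+1)$.

For fixed rounded bases, the cross terms are jointly Gaussian with covariance at least the identity. The displayed event thus has probability at most $(4hD^2\varepsilon)^{2m'}$. For each stream allocation, there are at most $D^{2D'}(3/\varepsilon)^{2p}$ rounded bases, and there are at most $K^{D'}$ allocations. The total probability is at most

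$$
(KD^2)^{D'}(12hD^2)^{2D'^2}\varepsilon^{2D'(j+1)}.
$$

For large $C_3$, this is at most $\delta/(6(D+1))$. Sum over $j$.

For (iii), there are at most $K^{2L}$ ways to attach the vectors. For each, the admissible families have a net of at most $(21h)^{2(D+1)L}$ admissible families, with accuracy $1/(10h)$ in every vector.

For a fixed family, at least $L^2-DL\ge L^2/2$ cross terms are i.i.d. $\mathcal{CN}(0,1)$. By Chernoff's bound, their squared moduli sum to less than $L^2/4$ with probability at most

$$
e^{L^2/4}2^{-L^2/2}\le e^{-0.09L^2}.
$$

For large $C_2$, the union bound over all nets is at most $\delta/6$. Passing from the net to an arbitrary family changes each cross term by at most $1/5$. The Euclidean norm of the cross terms is therefore at least $L/2-L/5$, whose square exceeds $L^2/12$. ∎

Assume the conclusions of Lemma 5, and fix any schedule and covariances. Let $q_{k,i}$ be the eigenvalues of $\mathbf Q_k$ in decreasing order. Let $\phi_{k,i}\ge1$ be those of $\mathbf F_k$ in increasing order. For $i\le\min(N_t,N_r)$, call $(k,i)$ a *stream*. Attach to it the corresponding eigenvectors $\mathbf v_{k,i}$ and $\mathbf u_{k,i}$, and put $\gamma_{k,i}=q_{k,i}/\phi_{k,i}$.

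By Horn's inequality [22, Sec. 3.3], the singular values of $\mathbf F_k^{-1/2}\mathbf H_{kk}\mathbf Q_k^{1/2}$ are weakly log-majorized by $(h\sqrt{\gamma_{k,i}})_i$. Since $u\mapsto\log(1+e^{2u})$ is convex and increasing,

$$
R_k\le\sum_i\log(1+h^2\gamma_{k,i}).\tag{16}
$$

**All but $2L$ streams contribute little.** Suppose there are more than $2L$ streams, since otherwise this step is unnecessary. Let $\mathcal U$ consist of the $L$ streams with the smallest $\phi$, and let $\phi^*$ be the largest of these values. For each stream $(l,i)$, put

$$
\xi_{l,i}=\sum_{(k,i')\in\mathcal U,\ k\ne l}|\mathbf u_{k,i'}^H\mathbf H_{kl}\mathbf v_{l,i}|^2.
$$

By (iii), fewer than $L$ streams have $\xi_{l,i}<L/12$. Call these streams, and those in $\mathcal U$, *exceptional*. The definition of $\mathbf F_k$ gives

$$
L\phi^*\ge\sum_{(k,i')\in\mathcal U}\phi_{k,i'}\ge\sum_{l,i}q_{l,i}\,\xi_{l,i}.
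$$

The other streams therefore have total power at most $12\phi^*$, and each has $\phi\ge\phi^*$. Together they contribute at most $12h^2$ to the sum of the bounds (16).

**Few streams share a power level.** Put $\Gamma=\varepsilon_j^{-2}$. For every $\tau$, at most $D+j$ streams satisfy

$$
\Gamma\phi_{k,i}<\tau<q_{k,i}.
$$

Otherwise, collect the eigenvectors of $D+1+j$ such streams into matrices $\mathbf U_k,\mathbf V_k$. For $k\ne l$,

$$
\tau\|\mathbf U_k^H\mathbf H_{kl}\mathbf V_l\|^2\le\|\mathbf U_k^H\mathbf F_k\mathbf U_k\|<\tau/\Gamma,
$$

which contradicts (ii). Only $\tau\in(1,P)$ can occur. Integrating the number of such streams against $d\tau/\tau$ gives

$$
\sum_{k,i}\big(\log\gamma_{k,i}-\log\Gamma\big)^+\le(D+j)\log P.
$$

Finally, $\log(1+h^2\gamma)\le\log(1+h^2\Gamma)+(\log\gamma-\log\Gamma)^+$. Applying this to the at most $2L$ exceptional streams yields

$$
\sum_kR_k\le(D+j)\log P+2L\log(1+h^2\Gamma)+12h^2.
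$$

The last two terms are $O(D^2\lambda^2/(j+1))$, which proves (9). ∎
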